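# Petri nets, monoidal maps, and universal unfolding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every marked digraphical species (Σ-net) has a universal unfolding. The universal property holds for symmetric monoidal functors between categories of processes, so a morphism may replace a transition by an entire process. This extends the unfolding theorem of Kock (grounded whole-grain nets, etale maps) and its recent strengthening by Lechenne and Paquet (grounded whole-grain nets, rational maps). Transitions may now have symmetries and empty pre-sets. The class of occurrence nets used is the smallest for which such a theorem can hold. We determine exactly which whole-grain nets have a universal unfolding in Kock's original sense, and show that deciding this is EXPSPACE-complete. Finally, the coreflection between nets and event structures is extended to stable maps that preserve compatible unions.

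## 0 Introduction

### Background

The unfolding of a marked Petri net collects all its runs into a single acyclic net, whose places and transitions record their own histories. It was introduced for safe nets by Nielsen, Plotkin, and Winskel [17], and Winskel [19] characterised it by a universal property: each morphism from an occurrence net to the given net factors uniquely through the unfolding. For unsafe nets uniqueness fails, because indistinguishable tokens can be exchanged. Meseguer, Montanari, and Sassone [16] retained it for semi-weighted nets, and Hayman and Winskel [10] replaced it by uniqueness up to symmetry.

Kock [11] removed the difficulty by giving a net actual sets of arcs and of tokens. His Theorem 9.6 says that every *grounded* whole-grain Petri net has an unfolding which is universal for *etale* maps, and that this unfolding is the colimit of the runs. Grounded means that every transition has an input. Lechenne and Paquet [12] extended the universal property to *rational* maps, which may delete or duplicate places, and deduced a 2-adjunction with event structures.

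Three restrictions remain in these results. The nets are grounded, a condition described in [12] as seemingly essential. They are whole-grain, which excludes the other Σ-nets of Baez, Genovese, Master, and Shulman [2]. And morphisms send transitions to transitions, although the monoidal semantics of nets suggests that they should be allowed to send transitions to processes.

### Contributions of this paper

We remove all three restrictions. By a *net* we mean a marked Σ-net. A *monoidal map* of nets is a symmetric monoidal functor between their categories of processes, together with a comparison of markings. An *occurrence net* is a net in which each place has exactly one source, up to symmetry, and every place and transition takes part in some run.

**Theorem.** (Cf. 4.1) *Every net $P$ admits an etale map $UP\to P$ from an occurrence net, through which every monoidal map from an occurrence net factors uniquely. If $P$ is whole-grain, then so is $UP$, and it is the colimit of the runs of $P$.*

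For a grounded whole-grain net, $UP$ is Kock's unfolding, and the gain is the larger class of maps. In general $UP$ need not be one of the occurrence hypergraphs of [11], which we call *classical*. This enlargement is unavoidable: occurrence nets form the smallest coreflective class containing the acyclic graphs (5.3). We also find the exact range of validity of the original statement.

**Theorem.** (Cf. 6.7) *A whole-grain net has a universal classical unfolding if and only if it has no collision in the sense of 6.6. For finite nets this property is EXPSPACE-complete.*

Finally, the larger class of maps has a counterpart for event structures.

**Theorem.** (Cf. 7.5) *Event structures, with the maps of finite configurations that preserve compatible unions and intersections, embed coreflectively into grounded whole-grain nets with tight monoidal maps.*

### Outline of the paper

Sections 1 and 2 introduce nets and monoidal maps. Section 3 proves a lifting theorem for coverings of nets, from which the main theorem is derived in Section 4. Section 5 shows that the notion of occurrence net is minimal. Section 6 treats classical unfoldings, and Section 7 event structures. Section 8 contains further comparisons.

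### Related work and outlook

For traditional place/transition nets, the idea of using weighted, unsafe occurrence nets is due to Couvreur, Poitrenaud, and Weil [5]; see also Haar [9]. Definition 3.1 adapts that idea to Σ-nets, and no novelty is claimed for the case of traditional nets with etale maps. Morphisms sending transitions to computations go back to Meseguer and Montanari [15]. The results of [10] and [12] on unfolding up to symmetry have a different target, and are not consequences of ours.

## 1 Nets and processes

**1.1 *Sizes and states.*** Fix an infinite regular cardinal $\kappa$, and call a set *small* if it has cardinality less than $\kappa$. The usual theory is the case $\kappa=\aleph_0$. Larger values are useful in Section 7. No bound is placed on the number of places or transitions.

A *state* over a set $S$ is a small set $m$ of *tokens* with a colouring $\operatorname{col}:m\to S$. States and colour-preserving bijections form a groupoid $\mathbb B(S)$, symmetric monoidal under disjoint union. We write $\langle s\rangle$ for a single token of colour $s$. A *lift* of $m$ along a map $S'\to S$ is a colouring of the same tokens by $S'$ which induces the given colouring.

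**1.2 *Nets.*** A *net* $P$ consists of a set $S$ of *places* and two functors
$$P(-,-):\mathbb B(S)^{\rm op}\times\mathbb B(S)\to\mathbf{Set},\qquad P_0:\mathbb B(S)\to\mathbf{Set}.$$
Elements $p\in P(m,n)$ are *operations*, and elements $\beta\in P_0(b)$ are *starts*. An isomorphism of operations is a pair of isomorphisms of states carrying one operation to the other, and similarly for starts. A *transition* is an isomorphism class of operations. For $\kappa=\aleph_0$, the first functor is a Σ-net [2], or equivalently a digraphical species [11]. The second functor is the marking.

An *etale map* $f:P\to Q$ is a map of places together with natural maps $P(m,n)\to Q(fm,fn)$ and $P_0(b)\to Q_0(fb)$. We write $\operatorname{Et}(P,Q)$ for the set of these.

**1.3 *Whole-grain and traditional nets.*** Consider a diagram of sets
$$S\leftarrow I\to T\leftarrow O\to S$$
with small fibres over $T$, and a state $B$. It defines a net in which $P(m,n)$ is the set of triples $(t,\ I_t\cong m,\ O_t\cong n)$ and $P_0(b)=\operatorname{Iso}(B,b)$. These nets are called *whole-grain*. By choosing representatives, one sees that they are precisely the nets with one isomorphism class of starts in which no start or operation has a nontrivial automorphism. Etale maps between them are those of [11], together with a compatible bijection of markings.

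A marked place/transition net also defines a net. Here $P(m,n)$ is the set of transitions whose pre- and post-multisets are those of $m$ and $n$. The set $P_0(b)$ is a point if $b$ represents the initial multiset, and is empty otherwise. These nets are called *traditional*. They are precisely the nets with one isomorphism class of starts in which all automorphisms of states act trivially on operations and starts.

**1.4 *Graphs and processes.*** A *graph* $G$ has a small set of edges and a finite set of nodes. Each node $x$ has sets $\operatorname{in}(x)$ and $\operatorname{out}(x)$ of edges, which it *consumes* and *produces*. An edge has at most one consumer and at most one producer, and there are no directed cycles. The nodes are ordered by directed paths. The edges without a producer form the in-boundary $\operatorname{in}(G)$, and those without a consumer form the out-boundary $\operatorname{out}(G)$. Edges in both boundaries are *isolated*.

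A *$P$-graph* is a graph with edges coloured by places, and with an operation $p_x\in P(\operatorname{in}x,\operatorname{out}x)$ at each node. The *category of processes* $\mathcal C(P)$ has states as objects. A morphism $m\to n$ is an isomorphism class of $P$-graphs equipped with isomorphisms $m\cong\operatorname{in}(G)$ and $\operatorname{out}(G)\cong n$. Composition is gluing, and disjoint union makes $\mathcal C(P)$ symmetric monoidal. For $\kappa=\aleph_0$ it is the free symmetric monoidal category of [11, Section 7].

The isomorphisms of $\mathcal C(P)$ are the nodeless graphs, and they form $\mathbb B(S)$. An operation $p$ gives a one-node morphism, again denoted $p$. By ordering the nodes of a graph linearly, we see that

> (1) every morphism of $\mathcal C(P)$ is a composite of isomorphisms and morphisms $p+\operatorname{id}$.

**1.5 *Runs.*** A *run* is a $P$-graph $G$ with a start $\beta\in P_0(\operatorname{in}G)$. Equivalently, it is an etale map $G\to P$, where $G$ is regarded as a whole-grain net marked by its in-boundary.

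Let $R_P(m)$ be the set of isomorphism classes of runs equipped with an isomorphism $\operatorname{out}(G)\cong m$. Gluing makes $R_P$ a functor $\mathcal C(P)\to\mathbf{Set}$, whose action we write $g\cdot\rho$. Starts are nodeless runs, and every element of $R_P(m)$ has the form $g\cdot\beta$ with $\beta$ a start. For whole-grain nets, $R_P\cong\mathcal C(P)(B,-)$.

A state $m$ is *coverable* if $R_P(m+r)\ne\emptyset$ for some $r$. A place or operation is *live* if it occurs, up to isomorphism, in some run. (The customary term is quasi-live.) The live places, the live operations, and all the starts form a subnet $LP$ with the same runs as $P$. We call $P$ *live* if $LP=P$.

**Lemma 1.6.** *If a place $s$ is live, then $\langle s\rangle$ is coverable. The domain of a live operation is coverable. Conversely, all places and operations in a morphism with coverable domain are live.*

*Proof.* Restrict a run to the nodes preceding a given edge, or to those strictly preceding a given node. The result is a run whose out-boundary contains that edge, or all inputs of that node. For the converse, if $g:m\to n$ and $\rho\in R_P(m+r)$, then the run $(g+\operatorname{id}_r)\cdot\rho$ contains the graph of $g$. ∎

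## 2 Monoidal maps

**2.1 *Definition.*** Let $F:\mathcal C(H)\to\mathcal C(P)$ be a strong symmetric monoidal functor. For each token $e\in m$, the splitting $m\cong\langle\operatorname{col}e\rangle+(m\setminus e)$ gives an injection $F\langle\operatorname{col}e\rangle\to Fm$. We require that these form a bijection
$$\sum_{e\in m}F\langle\operatorname{col}e\rangle\;\cong\;Fm.\tag{2}$$
This is automatic for finite $m$, so it is no condition when $\kappa=\aleph_0$. By the coherence axioms for $F$, the bijection (2) is compatible with sums and isomorphisms of states. We use it as an identification.

A *monoidal map* $H\to P$ is such a functor $F$ together with a natural transformation $\gamma:R_H\Rightarrow R_PF$. For whole-grain nets, $\gamma$ is just a process $B_P\to FB_H$. A *2-cell* $(F,\gamma)\Rightarrow(F',\gamma')$ is a monoidal natural isomorphism $\alpha$ with $\alpha_m\cdot\gamma(\rho)=\gamma'(\rho)$ for all $\rho\in R_H(m)$. We obtain a 2-category $\mathbf{Net}$ whose hom-categories are groupoids.

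**2.2 *Description by generators.*** A monoidal map provides

- a state $F\langle s\rangle$ for each place $s$;
- a morphism $F(p):Fm\to Fn$ for each $p\in H(m,n)$;
- a run $\gamma(\beta)\in R_P(Fb)$ for each $\beta\in H_0(b)$.

The last two assignments are natural in isomorphisms of states. By (1) and (2), these data determine the map up to isomorphism.

Conversely, any such data define a monoidal map. Define $Fm$ by (2). In an $H$-graph, replace each edge $e$ by the bundle of edges $F\langle\operatorname{col}e\rangle$ and each node $x$ by the graph $F(p_x)$. In a run, also prefix $\gamma(\beta)$. This substitution respects isomorphisms, gluing, and sums. When $H$ is whole-grain, it suffices to give the states, one morphism for each transition, and one run.

**2.3 *Special classes of maps.*** An etale map gives a monoidal map which only relabels states and graphs, and distinct etale maps give distinct monoidal maps.

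A monoidal map is *rational* if each $F(p)$ is an operation and each $\gamma(\beta)$ is a start. Between whole-grain nets these are the rational maps of [11, 10.5] and [12]. Indeed, pulling $H$ back along $\sum_sF\langle s\rangle\to S_H$ gives the cabling, and the remaining data are the etale map. Allowing $F(p)$ to be empty, or to be a finite sum of operations, gives the analogues of Winskel's more general morphisms [20].

A monoidal map is *tight* if no $F(p)$ has an isolated edge. For instance, a tight map may send one transition to the serial composite of two.

Etale, rational, and tight maps are each closed under composition. The defining conditions concern only the underlying sets and graphs of the data in 2.2, and not their labels.

## 3 Occurrence nets and coverings

**3.1 *Occurrence nets.*** A *source* in a net $H$ is an isomorphism class of pairs of one of the following two kinds:
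$$(\beta,e)\ \text{ with }\beta\in H_0(b),\ e\in b;\qquad (p,e)\ \text{ with }p\in H(m,n),\ e\in n.$$
It is a source *of* the place $\operatorname{col}e$. The net is *forward* if every place has exactly one source. An *occurrence net* is a live forward net.

A whole-grain net is forward when $B+O\to S$ is bijective. In particular, graphs are occurrence nets.

**Lemma 3.2.** *In an occurrence net there is a function $d:S\to\mathbb N$ such that $d(\operatorname{col}e')<d(\operatorname{col}e)$ whenever $e'$ is an input and $e$ an output of the same operation.*

*Proof.* Define the depth of an edge in a run as the largest number of nodes on a directed path ending in that edge. Let $d(s)$ be the least depth of an edge of colour $s$, taken over all runs. It exists because $s$ is live.

Let $e$ be an output of $p$, and choose an edge $a$ realising $d(\operatorname{col}e)$. The start or node at which $a$ originates gives a source of $\operatorname{col}e$, which must be the class of $(p,e)$. So $a$ is produced by a node whose operation is isomorphic to $p$. That node has an input of colour $\operatorname{col}e'$, and this input has smaller depth than $a$. ∎

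**3.3 *Coverings.*** An etale map $\varepsilon:W\to P$ is a *covering* if the following hold.

- For each $\beta\in P_0(b)$, there is a unique pair consisting of a lift $\tilde b$ of $b$ and a start in $W_0(\tilde b)$ over $\beta$.
- For each $p\in P(m,n)$ and each lift $\tilde m$ of $m$, there is a unique pair consisting of a lift $\tilde n$ of $n$ and an operation in $W(\tilde m,\tilde n)$ over $p$.

By uniqueness, an isomorphism of starts is also an isomorphism of their lifts. The same is true for an isomorphism of operations which respects the chosen lifts of the domains.

**Lemma 3.4.** *Let $W\to P$ be a covering.*

*(a) Given $g:m\to n$ in $\mathcal C(P)$ and a lift $a$ of $m$, there is a unique morphism of $\mathcal C(W)$ over $g$ with domain $a$.*

*(b) Given $\rho\in R_P(m)$, there is a unique pair consisting of a lift $a$ of $m$ and an element of $R_W(a)$ over $\rho$.*

*Proof.* Represent $g$ by a $P$-graph, and visit its nodes in a linear order extending the causal order. At each node the inputs have already been lifted, so the operation and its outputs lift uniquely. Hence the graph has a unique lift extending $a$.

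An isomorphism between two representatives of $g$ transports the lift of the first to a lift of the second. By uniqueness it is an isomorphism of the lifted graphs. This proves (a). For (b), lift the start first and argue in the same way. ∎

Write $g_!a$ for the codomain in (a), and $\operatorname{end}(\rho)$ for the lift of $m$ in (b). By uniqueness,
$$(hg)_!a=h_!g_!a,\qquad (g+g')_!(a+a')=g_!a+g'_!a',\qquad \operatorname{end}(g\cdot\rho)=g_!\operatorname{end}(\rho).\tag{3}$$
Isomorphisms act by transporting colours. The functor $\mathcal C(W)\to\mathcal C(P)$ is faithful, and each map $R_W(a)\to R_P(m)$ is injective.

**Proposition 3.5.** *Every net $P$ has a covering $W\to P$ with $W$ forward.*

*Proof.* For a set $X$ over $S$, let $\Phi(X)$ be the set of isomorphism classes of

- pairs $(\beta,e)$ with $\beta\in P_0(b)$ and $e\in b$;
- triples $(p,\tilde m,e)$ with $p\in P(m,n)$, $\tilde m$ a lift of $m$ to $X$, and $e\in n$.

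It lies over $S$ through $\operatorname{col}e$. The functor $\Phi$ is a sum of constant functors and of quotients, by group actions, of small products of fibres of $X$. It therefore preserves $\kappa$-filtered colimits. The colimit $X$ of the $\kappa$-chain $\emptyset\to\Phi\emptyset\to\Phi^2\emptyset\to\cdots$ thus carries a bijection $\theta:\Phi(X)\to X$ over $S$. (This is Adámek's construction [1].)

Let $W$ have places $X$, and put
$$W_0(\tilde b)=\{\beta\in P_0(b)\mid \text{each }e\in\tilde b\text{ has colour }\theta[\beta,e]\},$$
$$W(\tilde m,\tilde n)=\{p\in P(m,n)\mid \text{each }e\in\tilde n\text{ has colour }\theta[p,\tilde m,e]\}.$$
These are functors because $\theta$ is defined on isomorphism classes. The formulae determine $\tilde b$ from $\beta$, and $\tilde n$ from $(p,\tilde m)$, so $W\to P$ is a covering. The set of sources of $W$ is then $\Phi(X)$, and the map from sources to places is the bijection $\theta$. ∎

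**Proposition 3.6.** *If $\varepsilon:W\to P$ is a covering and $H$ is an occurrence net, then composition with $\varepsilon$ is an isomorphism of groupoids*
$$\mathbf{Net}(H,W)\cong\mathbf{Net}(H,P).$$

*Proof.* Let $(F,\gamma):H\to P$ be a monoidal map. By Lemma 3.4, a lift of it to $W$ is the same thing as a choice of a lift $a_m$ of each state $Fm$, such that

1. $F(g)_!a_m=a_n$ for every $g:m\to n$;
2. $a_{m+n}=a_m+a_n$ under the isomorphism $F(m+n)\cong Fm+Fn$;
3. $\operatorname{end}(\gamma\rho)=a_m$ for every $\rho\in R_H(m)$.

Indeed, these conditions say that the morphisms, the structure isomorphisms, and the runs lift with the required codomains. The axioms for the lifted map then follow from faithfulness and injectivity.

By (2), condition 2 together with condition 1 for isomorphisms says exactly that
$$a_m=\sum_{e\in m}a_{\operatorname{col}e}$$
for some family of lifts $a_s$ of the states $F\langle s\rangle$. Given this, (1) and (3) show that condition 1 need only be checked on operations, and condition 3 only on starts. Splitting these remaining conditions according to (2), we get the equations
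$$\begin{aligned}a_{\operatorname{col}e}&=\operatorname{end}(\gamma\beta)\big|_e&&(\beta\in H_0(b),\ e\in b),\\ a_{\operatorname{col}e}&=\big(F(p)_!\,a_m\big)\big|_e&&(p\in H(m,n),\ e\in n),\end{aligned}\tag{4}$$
where $|_e$ denotes restriction to the summand indexed by $e$.

Since $F$ and $\gamma$ are natural in isomorphisms, the right-hand sides depend only on the isomorphism classes of $(\beta,e)$ and $(p,e)$. Thus (4) has one equation for each source. As $H$ is forward, it has exactly one equation for each unknown $a_s$. By Lemma 3.2, that equation expresses $a_s$ in terms of unknowns $a_{s'}$ with $d(s')<d(s)$. So (4) has a unique solution, and $(F,\gamma)$ has a unique lift.

Now let $\alpha:(F,\gamma)\Rightarrow(F',\gamma')$ be a 2-cell. The family $(\alpha_m)_!a_m$ satisfies conditions 1, 2, and 3 for $(F',\gamma')$, because $\alpha$ is respectively natural, monoidal, and compatible with $\gamma$ and $\gamma'$. It is therefore the family defining the lift of $(F',\gamma')$. Hence each $\alpha_m$ lifts uniquely to an isomorphism between the two lifted states. These isomorphisms form a 2-cell, again by faithfulness and injectivity. ∎

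## 4 Unfolding

**Theorem 4.1.** *For every net $P$ there are an occurrence net $UP$ and an etale map $\varepsilon:UP\to P$ with the following properties.*

*(a) For every occurrence net $H$, composition with $\varepsilon$ is an isomorphism of groupoids*
$$\mathbf{Net}(H,UP)\cong\mathbf{Net}(H,P).$$
*Thus $U$ is right 2-adjoint to the inclusion of occurrence nets. The isomorphism restricts to etale maps, to rational maps, and to tight maps.*

*(b) If $P$ is whole-grain, or traditional, then so is $UP$.*

*(c) If $P$ is whole-grain, then $UP=\operatorname{colim}_{G\to P}G$. The colimit is over the category of runs and etale maps over $P$, and is computed separately on places, transitions, and arcs.*

*Proof.* Take $W\to P$ as in Proposition 3.5, and put $UP=LW$. This net is live. A live place of $W$ colours an edge of some run, so its unique source belongs to $LW$. Hence $UP$ is an occurrence net.

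(a) By Proposition 3.6, it suffices to compare maps into $LW$ with maps into $W$. The category $\mathcal C(LW)$ is a subcategory of $\mathcal C(W)$ containing all isomorphisms between its objects, and $R_{LW}$ is the restriction of $R_W$. So we only need to show that for every map $(F,\gamma):H\to W$, the functor $F$ lands in $\mathcal C(LW)$.

The transformation $\gamma$ maps $R_H(m+r)$ to $R_W(Fm+Fr)$, so $F$ preserves coverable states. Since $H$ is live, Lemma 1.6 shows that all the states $F\langle s\rangle$ and all the morphisms $F(p)$ lie in $\mathcal C(LW)$. By (1) and (2), so does the whole image of $F$.

Lifting changes only labels. A map is therefore etale, rational, or tight exactly when its lift is.

(b) The nets $UP$ and $P$ have isomorphic groupoids of starts. Each set of operations of $UP$ is a subset of the corresponding set for $P$, with the restricted action of automorphisms. Free actions and trivial actions are both preserved by such restriction. Now use the characterisations in 1.3.

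(c) By (a), the nets $P$ and $UP$ have isomorphic categories of runs. The map from the colimit to $UP$ is surjective because $UP$ is live.

For injectivity, take runs $G\to UP\leftarrow G'$ and form the componentwise pullback $G''$. Its projections are etale. It is a graph, since pullbacks preserve the injectivity of the maps from arcs to edges, and a cycle would project to a cycle in $G$. The two given maps respect the decompositions $S=B+O$ and are bijective on $B$. Hence the in-boundary of $G''$ is $B$, and $G''$ is a run. Elements of $G$ and $G'$ with the same image in $UP$ come from one element of $G''$, so they are identified in the colimit. ∎

**Corollary 4.2.** *Let $\kappa=\aleph_0$. Consider traditional nets with the morphisms of Meseguer and Montanari: a function on transitions and an additive map on multisets of places, preserving pre-sets, post-sets, and the marking. The full subcategory of those which are occurrence nets is coreflective.*

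*Proof.* A rational map of traditional nets determines such a morphism, and by 2.2 every such morphism arises in this way. If two rational maps determine the same morphism, then any choice of isomorphisms $F\langle s\rangle\cong F'\langle s\rangle$ gives a 2-cell, because automorphisms of states act trivially. So the morphisms are the isomorphism classes of rational maps. Apply Theorem 4.1(a) and (b). ∎

**4.3 *Example.*** Consider the whole-grain net with transitions
$$t:\emptyset\to s,\qquad u:s+q\to q,$$
and one token on $q$. It describes a server handling requests that arrive spontaneously. Its unfolding has one copy of $t$, one copy of $s$, places $q_0,q_1,\dots$, and transitions $u_k:s+q_k\to q_{k+1}$. The $u_k$ share the input $s$ without excluding one another, since $t$ can fire again.

**4.4 *Example.*** Take a single transition $s\to\emptyset$ and two tokens on $s$, as in [10]. As a whole-grain net, it unfolds to two disjoint transitions. As a traditional net, it is its own unfolding: the two tokens are exchanged by an automorphism of the start, so $s$ has only one source.

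## 5 Minimality

**5.1 *Run equivalences.*** An etale map $f:P\to Q$ is a *run equivalence* if $\operatorname{Et}(G,P)\to\operatorname{Et}(G,Q)$ is bijective for every graph $G$. By Theorem 4.1, the map $UP\to P$ is a run equivalence.

**Theorem 5.2.** *An etale map $f$ is a run equivalence if and only if $Uf$ is an isomorphism.*

*Proof.* By 5.1, $f$ is a run equivalence exactly when $Uf$ is. So we must show that a run equivalence $f:H\to K$ between occurrence nets is invertible.

For sets $M$ and $N$, let $H[M,N]$ be the set of operations with these token sets, with any colourings. Define $H_0[M]$ similarly. We show that $f$ is bijective on these sets and on places.

It is bijective on $H_0[M]$, which is the set of runs on the nodeless graph $M$. It is surjective on places and operations, since every place or operation of $K$ occurs in a run, and that run lifts.

Next, suppose that $p,p'\in H[M,N]$ have the same image and the same input colouring. Their common domain is coverable. Appending $p$ and $p'$ to one run covering it gives two runs on the same graph with the same image. These runs are equal, so $p=p'$.

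It remains to prove injectivity on places, since injectivity on operations then follows from the preceding paragraph. Suppose $fs=fs'$, and use induction on $d(s)$. The sources of $s$ and $s'$ both map to the unique source of $fs$. After renaming tokens, they are therefore represented either by $(\beta,e)$ and $(\beta',e)$ with $f\beta=f\beta'$, or by $(p,e)$ and $(p',e)$ with $fp=fp'$.

In the first case $\beta=\beta'$. In the second case the input colourings of $p$ and $p'$ agree by induction, so $p=p'$. In both cases $s=s'$. ∎

**Corollary 5.3.** *(a) Up to isomorphism over $P$, the net $UP$ is the only occurrence net with a run equivalence to $P$.*

*(b) Let $\mathcal K$ be a coreflective full subcategory of the category of nets and etale maps, closed under isomorphism. If $\mathcal K$ contains all graphs, then it contains all occurrence nets. The same holds within the category of whole-grain nets.*

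*Proof.* Part (a) is immediate. For (b), let $H$ be an occurrence net with coreflection $r:K\to H$. Since graphs belong to $\mathcal K$, the map $r$ is a run equivalence. Hence $UK\cong UH\cong H$, which gives a section $j$ of $r$. From $rjr=r$ and the universal property of $r$ we get $jr=\operatorname{id}$. ∎

## 6 Classical unfoldings

**6.1 *Classical nets.*** In a whole-grain occurrence net, the *history* ${\downarrow}\tau$ of a transition consists of $\tau$ and all transitions with a directed path to $\tau$. If a node $y$ of a run lies over $\tau$, then forwardness shows that every element of ${\downarrow}\tau$ is the image of a node $x\le y$. In particular histories are finite, and by Lemma 3.2 they are acyclic.

The net is *classical* if no place feeds two distinct input arcs within one history. This says that each history spans a graph. For $\kappa=\aleph_0$, the classical nets are thus the occurrence $B$-hypergraphs of [11, 8.13]. (Those are live because each history, together with $B$, is a run.)

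A *universal classical unfolding* of $P$ is a terminal object among classical nets with an etale map to $P$. This is what [11, Theorem 9.6] constructs.

**Proposition 6.2.** *A net $P$ has a universal classical unfolding if and only if $UP$ is classical. In that case the two agree.*

*Proof.* If $UP$ is classical, apply Theorem 4.1. Conversely, graphs are classical, so a universal classical unfolding is a run equivalence. Apply Corollary 5.3(a). ∎

We call a net *grounded* if no live operation has empty domain.

**Proposition 6.3.** *Let $P$ be grounded. Then $UP$ is classical if and only if both of the following hold.*

*(a) There is exactly one isomorphism class of starts, and starts have no nontrivial automorphisms.*

*(b) No live operation has a nontrivial automorphism fixing all its inputs.*

*In that case every run of $UP$ is injective on edges and nodes.*

*Proof.* Suppose $UP$ is classical, and hence whole-grain. Then (a) holds because $P$ and $UP$ have isomorphic groupoids of starts. A live operation has a live lift, and an automorphism fixing its inputs is also an automorphism of that lift, by 3.3. This gives (b).

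Conversely, assume (a) and (b). Let $e$ and $e'$ be edges of the same colour $s$ in a run of $UP$. We prove $e=e'$ by induction on $d(s)$. The two edges determine the same source. If it comes from the start, then some automorphism of the start takes $e$ to $e'$, and (a) applies.

Otherwise the edges are produced by nodes $x$ and $x'$, and there is an isomorphism $p_x\to p_{x'}$ taking $e$ to $e'$. It preserves colours, so by induction it takes each input edge of $x$ to that same edge. Since $x$ has an input, $x=x'$. Now (b) gives $e=e'$.

Every operation of $UP$ occurs in a run, so it is injectively coloured and has no nontrivial automorphisms. Thus $UP$ is whole-grain. Runs are injective on nodes as well, since two nodes over one transition would share an input edge. Every history lies in the image of such a run, so $UP$ is classical. ∎

**6.4 *Remark.*** For whole-grain nets both conditions are automatic, and we recover Kock's theorem. For traditional nets they say that the marking and the post-sets of live transitions are multiplicity-free. So, apart from transitions that never fire, the semi-weighted hypothesis of [16] is necessary for a grounded traditional net to have a universal classical unfolding.

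**6.5 *Closed terms.*** For the rest of this section, $\kappa=\aleph_0$ and $P$ is whole-grain, but not necessarily grounded.

The net $W$ of Proposition 3.5 then consists of finite terms. A transition is a term $\tau=t(c_i)_{i\in I_t}$, where $c_i$ is a place of $W$ over the place of the arc $i$. A place is a token of $B$, or a pair $(\tau,o)$ with $o\in O_t$. Lifting a run labels each of its edges and nodes by a term.

A term is *closed* if it contains no token of $B$. Let $\nu(s)$ be the number of closed places over $s$. We use three facts.

- A label in a run is non-closed exactly when its edge or node is reached by a directed path from the in-boundary.
- Every closed place is produced by a *tree*, that is, a $P$-graph with empty in-boundary having one node for each occurrence of a transition in the term.
- In a run, two edges or two nodes with the same non-closed label are equal.

The first two are immediate. The third follows by induction on the term. A token of $B$ labels only one edge. Two nodes with the same non-closed label have inputs with the same non-closed label, so they share an input and are equal. An output edge is determined by its node and its arc.

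**6.6 *Collisions.*** Let $s$ be a place with $\nu(s)\ge1$, and enlarge the marking $B$ by two tokens $e,e'$ on $s$. Consider a run from the enlarged marking in which $e$ and $e'$ are consumed by nodes $x$ and $x'$, through arcs $i$ and $i'$ of $P$. We allow $x=x'$. The run is a *collision* if $x$ and $x'$ have a common upper bound and one of the following holds.

- (A) $i\ne i'$.
- (B) $i=i'$, and there is a directed path from a token of $B$ to $x$.
- (C) $i=i'$, and the transition of $x$ has an input arc $j\ne i$ from a place $r$ with $\nu(r)\ge2$.

**Theorem 6.7.** *A whole-grain net has a universal classical unfolding if and only if it has no collision. For finite whole-grain nets, deciding this is EXPSPACE-complete.*

*Proof.* By Proposition 6.2, the first claim says that $UP$ is non-classical exactly when there is a collision.

*From a collision to a non-classical history.* Choose a closed place $c$ over $s$, and glue two separate trees producing $c$ onto $e$ and $e'$. This gives a run from $B$. Let $\sigma$ and $\sigma'$ be the labels of $x$ and $x'$. The input arcs $(\sigma,i)$ and $(\sigma',i')$ of $UP$ lie in one history, and both are fed by $c$. It suffices to make them distinct.

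In case (A) they are distinct. In the other cases $x\ne x'$. In case (B) the term $\sigma$ is non-closed, so $\sigma\ne\sigma'$ by 6.5.

In case (C), suppose $\sigma=\sigma'$. Then $x$ and $x'$ are incomparable, since a term is not a proper subterm of itself. Detach the edge entering $x$ at $j$, leaving it unconsumed. Feed $j$ instead from a new tree producing a different closed place over $r$. This changes $\sigma$. It does not affect $\sigma'$, the two edges labelled $c$, or the paths from $x$ and $x'$ to their common upper bound.

*From a non-classical history to a collision.* Suppose a place $c$ feeds distinct arcs $(\sigma,i)$ and $(\sigma',i')$ in ${\downarrow}\tau$. Choose a run with a node $y$ over $\tau$, and nodes $x,x'\le y$ over $\sigma,\sigma'$. The edges $a$ and $a'$ entering them at $i$ and $i'$ are distinct, and both are labelled $c$. So $c$ is closed, by 6.5.

No directed path from the in-boundary passes through $a$ or $a'$, since $c$ is closed. No directed path from $x$ or $x'$ does either, since $c$ is a proper subterm of both $\sigma$ and $\sigma'$. Detach $a$ and $a'$ from their consumers, and put new in-boundary edges $e,e'$ in their place. All the paths just mentioned survive, so $y$ is still a common upper bound.

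If $i\ne i'$, we have (A). Otherwise $\sigma$ and $\sigma'$ have the same head transition and differ at some arc $j\ne i$. If one of them is non-closed, we have (B), after exchanging names if necessary. If both are closed, we have (C).

*Complexity.* We use the fact that deciding whether a given place of a finite Petri net can become marked is in EXPSPACE (Rackoff [18]), and is EXPSPACE-hard even with multiplicities written in unary (Lipton [13]).

The function $\nu$ is the least solution of
$$\nu(s)=\sum_{t\in T}\ \sum_{o\in O_t,\ \operatorname{col}o=s}\ \prod_{i\in I_t}\nu(\operatorname{col}i).$$
Iterating from zero and truncating at $2$ computes $\min(\nu,2)$ in at most $2|S|$ rounds. There are polynomially many admissible choices of $s$, $i$, $i'$, the type of collision, and, in case (B), a token of $B$. For each choice we build a net in which *tracers* follow directed paths.

Tracers 1 and 2 begin on $e$ and $e'$. In case (B), tracer 3 begins on the chosen token. A place of the new net is a place of $P$, together with a record of which tracers the token carries and whether they have moved yet. A transition is a transition of $P$, together with an entry arc and a status for each participating tracer, and either an exit arc or an instruction to stop. We retain only the transitions obeying these rules:

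- Tracers 1 and 2 make their first moves through $i$ and $i'$, respectively.
- In case (B), a transition stops tracer 3 if and only if it makes the first move of tracer 1.
- Tracers 1 and 2 stop only together, and doing so marks a new goal place.

With at most three tracers, this net has polynomial size. Its goal can be marked exactly when a collision of the chosen kind exists. This proves the upper bound.

For the lower bound, take a finite net with a place $g$. Add a marked place which every transition consumes and returns, so that all pre-sets are nonempty. Then add a place $s$ and transitions $\emptyset\to s$ and $g+2s\to\emptyset$. Only $s$ has $\nu\ge1$, and only the last transition consumes it. So a collision exists exactly when $g$ can be marked in the original net. Since EXPSPACE is closed under complement, the result follows. ∎

**6.8 *Example.*** The server of 4.3 has a collision of type (B), so it has no universal classical unfolding. If its second transition is changed to $s+q\to r$, there is no collision, however many tokens lie on $q$. The modified net is still ungrounded, but it has a universal classical unfolding.

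## 7 Event structures

**7.1 *Affine maps.*** An *event structure* $E$ is a poset in which each set $[v]=\{u\mid u\le v\}$ is finite, with a symmetric, irreflexive conflict relation inherited upwards. Let $\operatorname{Conf}(E)$ be the set of *configurations*, by which we mean finite conflict-free lowersets.

An *affine map* $E\to E'$ is a function $f:\operatorname{Conf}(E)\to\operatorname{Conf}(E')$ such that
$$f(x\cup y)=fx\cup fy,\qquad f(x\cap y)=fx\cap fy$$
whenever $x\cup y$ is a configuration. The second equation is Berry's stability condition [4]. The usual maps of event structures are the affine maps with $f\emptyset=\emptyset$ for which adding one event to $x$ adds at most one event to $fx$.

Adjoin to $E$ a least element $\bot$, in conflict with nothing, and write $x^+=x\cup\{\bot\}$.

**Lemma 7.2.** *A function $f:\operatorname{Conf}(E)\to\operatorname{Conf}(E')$ is affine if and only if there are sets $\varphi(u)$, for $u\in E^+$, such that each $fx$ is the disjoint union of the $\varphi(u)$ with $u\in x^+$. These sets are determined by $f$.*

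*Proof.* Such a formula implies that $f$ is affine. It also forces $\varphi(\bot)=f\emptyset$ and $\varphi(u)=f[u]\setminus f([u]\setminus u)$.

Conversely, let $f$ be affine and define $\varphi$ in this way. If $u$ is maximal in $x$, then $x\setminus u$ and $[u]$ have union $x$ and intersection $[u]\setminus u$. Hence $fx=f(x\setminus u)\sqcup\varphi(u)$. Use induction on the size of $x$. ∎

**7.3 *The event structure of a tame net.*** Call a net *tame* if it is grounded and satisfies the conditions of Proposition 6.3. All grounded whole-grain nets are tame.

For tame $P$, the transitions of $UP$ form an event structure $\operatorname{Ev}(P)$. The order is given by histories. Two events conflict when the union of their histories contains distinct transitions sharing an input. Since runs of $UP$ are injective, configurations correspond bijectively to isomorphism classes of runs of $P$.

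A monoidal map of tame nets acts on isomorphism classes of runs through $\gamma$. This gives a function $\operatorname{Ev}(F)$ on configurations, functorial in $F$ and invariant under 2-cells.

This function is affine. By Theorem 4.1, we may replace both nets by their unfoldings. Let $\varphi(u)$ be the set of transitions occurring in $F(u)$, and let $\varphi(\bot)$ be the set occurring in $\gamma(\beta)$. The image of the run $x$ is glued from $\gamma(\beta)$ and the graphs $F(u)$ with $u\in x$, and it is injective. So Lemma 7.2 applies.

**7.4 *The net of an event structure.*** Suppose $2^{|E|}<\kappa$. Following [17], let $N(E)$ be the whole-grain net whose transitions are the events. Its places are the pairs $(u,Y)$, where $u\in E^+$ and $Y$ is a possibly empty set of pairwise conflicting events strictly above $u$. The place $(u,Y)$ is an output of $u$, or is initially marked if $u=\bot$. It is an input of each $v\in Y$.

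This net is forward and grounded. The places $(u,\{v\})$ reproduce the order of $E$, and distinct events share an input exactly when they conflict. Hence $N(E)$ is classical, and $\operatorname{Ev}(N(E))=E$.

**Theorem 7.5.** *Let $P$ be tame, and let $2^{|E|}<\kappa$. Then $F\mapsto\operatorname{Ev}(F)$ is an equivalence from the groupoid of tight maps $N(E)\to P$ to the set of affine maps $E\to\operatorname{Ev}(P)$.*

In particular, take $\kappa$ inaccessible, and restrict to small event structures and to nets with small sets of places and transitions. Then $N$ is a fully faithful left biadjoint of $\operatorname{Ev}$, both on tame nets and on grounded whole-grain nets, with tight maps as morphisms.

*Proof.* By Theorem 4.1 we may replace $P$ by $K=UP$. Fix an affine map $f$, with sets $\varphi(u)$ as in Lemma 7.2. We show that there is a tight map inducing $f$, and that it is unique up to a unique 2-cell.

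Let $G_u\subset K$ consist of $\varphi(u)$ and its incident places, together with the marking $B$ if $u=\bot$. This is a graph, since $\varphi(u)$ is contained in a configuration, and $G_\bot$ is a run. Write $\operatorname{In}(u)$ and $\operatorname{Out}(u)$ for the boundaries of $G_u$.

A place in $\operatorname{Out}(u)$ has its unique source in $\varphi(u)$, or possibly in $B$ when $u=\bot$. Therefore

> (5) for each configuration $x$, the sets $\operatorname{Out}(u)$ with $u\in x^+$ are pairwise disjoint.

For $a\in\operatorname{Out}(u)$, put $Y(u,a)=\{v>u\mid a\in\operatorname{In}(v)\}$. Distinct elements $v,v'$ of this set are in conflict. Otherwise the configuration $f([v]\cup[v'])$ would contain two consumers of $a$, one in $\varphi(v)$ and one in $\varphi(v')$. For each place $(u,Y)$ of $N(E)$, define
$$D(u,Y)=\{a\in\operatorname{Out}(u)\mid Y(u,a)=Y\}.$$

*Existence.* We claim that
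$$\operatorname{Out}(u)=\bigsqcup_YD(u,Y),\qquad \operatorname{In}(v)=\bigsqcup_{(u,Y):\,v\in Y}D(u,Y).\tag{6}$$
The first equation holds by construction. The right-hand side of the second is the union over $u<v$ of the sets $\operatorname{Out}(u)\cap\operatorname{In}(v)$, and it is disjoint by (5).

To see that it exhausts $\operatorname{In}(v)$, take $a\in\operatorname{In}(v)$. Either $a\in B$, or its producer lies in $f[v]\setminus\varphi(v)$. So $a$ is an edge of $G_u$ for some $u<v$. It is consumed in $\varphi(v)$, and $f[v]$ is conflict-free, so it is not consumed in $\varphi(u)$. Thus $a\in\operatorname{Out}(u)$, which proves (6).

By (6) and 2.2, the assignments
$$F\langle(u,Y)\rangle=D(u,Y),\qquad F(v)=G_v,\qquad\gamma(\beta)=G_\bot$$
define a monoidal map. It is tight and induces $f$.

*Uniqueness.* Let $(F',\gamma')$ be any tight map inducing $f$. The states $F'\langle(u,Y)\rangle$ and the domains of the morphisms $F'(v)$ are coverable, as in the proof of Theorem 4.1. So these states and graphs occur inside runs, and they map injectively to $K$.

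Thus $F'\langle(u,Y)\rangle$ is identified with a set $D'(u,Y)$ of places, and $\gamma'(\beta)$ with $G_\bot$. By tightness, $F'(v)$ is identified with $G_v$. Consequently the sets $D'$ also satisfy (6).

Take $a\in D'(u,Y)$. Then $Y\subset Y(u,a)$ by (6). Conversely, if $v\in Y(u,a)$, then $a\in D'(u',Y')$ for some place $(u',Y')$ with $v\in Y'$. Both $u$ and $u'$ lie in $[v]^+$, so (5) gives $u=u'$. The first equation of (6) then gives $Y=Y'$, so $v\in Y$. Hence $D'(u,Y)\subset D(u,Y)$. Equality follows because both families partition $\operatorname{Out}(u)$.

There is therefore exactly one colour-preserving bijection $F'\langle(u,Y)\rangle\cong F\langle(u,Y)\rangle$ for each place. These bijections commute with the generating morphisms and with the initial run, whose boundary identifications are determined by colours. By (1) and (2), they define a unique 2-cell. ∎

## 8 Notes

**8.1 *Histories and algebras.*** Naming tokens by their histories is the basis of the constructions in [17] and in Engelfriet [6]. In Proposition 3.5, these names form the free algebra in sets for the operations of $P$, generated by the marking, and $W$ is its net of elements. Similar Grothendieck constructions are used for guarded nets by Genovese and Spivak [7] and for coloured nets by Master and Moeller [14]. Since whole processes act on this algebra, the equations (4) make sense for arbitrary monoidal maps. Since names are taken up to isomorphism, those equations are also well defined when operations have symmetries.

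**8.2 *Spontaneous transitions.*** Van Glabbeek [8] distinguishes successive firings of a transition with empty pre-set by numbering them. In $UP$, such firings are distinct nodes of a run lying over a single transition. Closed places can therefore be used repeatedly, rather like the persistent places of Baldan et al. [3]. For this reason the transitions of $UP$ need not be events that occur at most once, and Section 7 is restricted to tame nets.
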